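\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}[section]

\title{A Short Proof of the Dobrushin--Major--Taqqu Theorem\\
for Hilbert Space-Valued Random Variables}
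\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a stationary Gaussian sequence $\{X_t\}_{t\in\ZZ}$ in a separable Hilbert space, with long-range dependent coordinates, and a square-integrable map $G$ into a second separable Hilbert space. D\"uker, Ruiz-Medina and Zoubouloglou proved that the operator-normalized partial sums of $G[X_t]$ converge to a series of multiple Wiener--It\^o integrals. We give a short, self-contained proof of their theorem, including its functional part, with no added hypothesis. The proof consists of one weighted $L^2$ estimate for the spectral kernels, obtained from the Fourier transform of the gamma density, followed by dominated convergence. It needs no reduction principle, no truncation of the Hermite expansion and no tightness criterion. It yields convergence in mean square on a single probability space, and it also gives functional convergence in some cases where the normalizing exponents accumulate at $1/2$.
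\end{abstract}

\section{Introduction}

Consider real separable Hilbert spaces $\HH_1$ and $\HH_2$, a centered stationary Gaussian sequence $\{X_t\}_{t\in\ZZ}$ in $\HH_1$, and a map $G:\HH_1\to\HH_2$ for which $G[X_0]$ is centered and square integrable. For a diagonal operator $D$ on $\HH_2$, we study the partial sums and their linear interpolation,
\begin{equation}\label{eq:sums}
 S_n(s)=n^{-D}\sum_{t=1}^{\lfloor ns\rfloor}G[X_t],
 \qquad
 \widetilde S_n(s)=n^{-D}\int_0^{ns}G[X_{\lceil u\rceil}]\,du,
 \qquad s\in[0,1],
\end{equation}
in the regime where $\{G[X_t]\}_{t\in\ZZ}$ has long memory.

Under short memory the limit is Gaussian, by the theorem of Breuer and Major \cite{BM} and its Hilbert space version \cite{DZ}. The scalar long-memory case was settled by Dobrushin and Major \cite{DM} and Taqqu \cite{T1,T2}, and finite-dimensional extensions appear in \cite{Arc,BT13,Maj26,SdN}. Recently, D\"uker, Ruiz-Medina and Zoubouloglou \cite[Theorem~3.1]{DRZ} obtained the limit of \eqref{eq:sums} when both spaces may be infinite-dimensional. In their theorem each direction of $\HH_2$ has its own exponent, and several chaos orders can survive in one direction.

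Their proof is the only one we know. It establishes a reduction principle by means of finite Hermite projections and variance bounds. For the leading terms, it computes iterated convolutions of power functions, and proves convergence of the kernels by treating the central period of the Dirichlet kernel and the other periods separately. The projections are then removed by an approximation theorem. Functional convergence comes from an increment bound, proved in three cases, and a Kolmogorov--Chentsov tightness criterion.

We derive the same theorem from a single inequality. If $K^n_s$ is the spectral kernel of one Hermite term of $\widetilde S_n(s)$, normalized by $n^{-d}$, then Lemma~\ref{lem:key} states that
\[
 \int_{\RR^p}|x_b|^{\delta}\,|K^n_{s'}(x)-K^n_s(x)|^2\,dx
 \le \frac{C\,|s'-s|^{2d-\delta}}{2d-1-\delta},
 \qquad 0\le\delta<2d-1,\quad 1\le b\le p,
\]
where $C$ depends neither on $n$ nor on the term. The point is that the weight $|x_b|^\delta$ only lowers one memory parameter by $\delta$, so the weighted bound is no harder than the variance bound $\delta=0$. With $\delta>0$, it shows that the kernels have uniformly small mass outside a large cube, and on a cube their convergence is immediate. Leading and negligible terms are handled together, the limit kernel of the latter being zero, and the periodicity of the Dirichlet kernel plays no role. With $\delta=0$, the inequality dominates the sum over Hermite terms and the sum over dyadic time scales.

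Several ingredients come from earlier work. The rescaling of frequencies, and the scheme of combining local convergence with uniformly small tails, are due to Dobrushin and Major \cite{DM}; see also \cite[Lemma~6.3]{Maj17}. For proofs through $L^2$ convergence of spectral kernels, see \cite[Section~5.3]{PT} and \cite{CRTT}. Mean-square convergence on one probability space is familiar for Hermite variations of fractional Brownian motion \cite{NNT}. We take from \cite[Lemmas~6.1 and~6.2]{DRZ} the idea of majorizing only a bounded number of spectral densities inside a nonnegative integral; that paper refers to \cite{BT19} for domination by a fixed order. The dyadic inequality \eqref{eq:chain} is Kolmogorov's chaining argument, as in \cite[Chapter~I, \S2]{RY}. What we add is the weighted estimate and the way it replaces the remaining steps. Apart from measure theory, the proof uses only the textbook facts stated in Section~\ref{sec:prelim}.

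Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} states the assumptions and the theorem. Section~\ref{sec:limit} defines the limit and places all the partial sums on its probability space. The proof is in Section~\ref{sec:proofs}. Section~\ref{sec:additional} relaxes the condition for functional convergence.

\section{Preliminaries}\label{sec:prelim}

We mostly keep the notation of \cite{DRZ}. We write $\widehat f(h)=\int_\RR e^{\ii h\omega}f(\omega)\,d\omega$ for $f\in L^1(\RR)$, and $\bar x=x_1+\dots+x_p$ for $x\in\RR^p$. If a Hilbert space is finite-dimensional, the sums over its basis are finite.

\subsection{Random variables on Hilbert spaces}

The sequence $\{X_t\}$ is described by its spectral density operators $\mathscr F_\omega$, through $\E[X_t\otimes X_0]=\int_{-\pi}^{\pi}e^{\ii t\omega}\mathscr F_\omega\,d\omega$. Directions of zero variance are discarded. Assumption~\ref{ass:X} below provides an orthonormal basis $\{\phi_j\}$ of $\HH_1$ with
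\begin{equation}\label{eq:diag}
 \mathscr F_\omega\phi_j=\lambda_jf_j(\omega)\phi_j\quad\text{for a.e. }\omega,
 \qquad \lambda_j>0,\qquad \sum_j\lambda_j<\infty,
\end{equation}
where each $f_j$ is an even probability density on $[-\pi,\pi]$, extended by zero to $\RR$. The standardized coordinates $\xi_j(z)=\lambda_j^{-1/2}\langle z,\phi_j\rangle_{\HH_1}$ then satisfy
\begin{equation}\label{eq:cov}
 \E[\xi_j(X_t)\,\xi_k(X_{t'})]=\one_{\{j=k\}}\widehat f_j(t-t'),
\end{equation}
and these covariances determine the law of the sequence.

\subsection{The Hermite expansion}

Let $\mathcal L$ be the set of finitely supported sequences $\ell=(\ell_j)_{j\ge1}$ of nonnegative integers, with $|\ell|=\sum_j\ell_j$ and $\ell!=\prod_j\ell_j!$. Put $H_\ell[z]=\prod_jH_{\ell_j}(\xi_j(z))$, where $H_m$ is the monic Hermite polynomial of degree $m$. The functions $(\ell!)^{-1/2}H_\ell$ form an orthonormal basis of $L^2(\HH_1,\gamma)$, where $\gamma$ is the law of $X_0$; see \cite[Section~1.1.1]{Nua}. Given an orthonormal basis $\{v_i\}$ of $\HH_2$, we therefore have, in $L^2(\HH_1,\gamma;\HH_2)$,
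\begin{equation}\label{eq:hermite}
 G=\sum_{(i,\ell)\in\mathcal A}c_{i,\ell}H_\ell\,v_i,
 \qquad
 \sigma_i^2:=\E\langle G[X_0],v_i\rangle_{\HH_2}^2=\sum_{\ell}\ell!\,c_{i,\ell}^2,
\end{equation}
where $\mathcal A=\{(i,\ell):c_{i,\ell}\ne0\}$. Since $G$ is centered, $|\ell|\ge1$ on $\mathcal A$. A coordinate $j$ is \emph{active} if $\ell_j>0$ for some $(i,\ell)\in\mathcal A$. When $|\ell|=p$, the \emph{labels} of $\ell$ are the integers $k_1\le\dots\le k_p$ among which each $j$ occurs $\ell_j$ times.

\subsection{Multiple Wiener--It\^o integrals}

Let $\mathfrak H$ be the real Hilbert space of complex functions $g\in L^2(\RR\times\NN)$ with $g(-x,j)=\overline{g(x,j)}$. Let $I_1$ be an isonormal Gaussian process over $\mathfrak H$, that is, the integral against a sequence of independent Hermitian white noises. Its multiple integrals $I_p$ have two standard properties; see \cite{Ito} or \cite[Section~2.7]{NP}. For symmetric $g\in\mathfrak H^{\otimes p}$ and $g'\in\mathfrak H^{\otimes p'}$, the expectation $\E[I_p(g)I_{p'}(g')]$ equals $p!\langle g,g'\rangle$ if $p=p'$, and zero otherwise. For orthonormal $e_1,e_2,\ldots\in\mathfrak H$, It\^o's formula reads
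\begin{equation}\label{eq:ito}
 \prod_jH_{\ell_j}(I_1(e_j))=I_p\bigl(\Sym(e_{k_1}\otimes\dots\otimes e_{k_p})\bigr),
 \qquad p=|\ell|,
\end{equation}
where $\Sym$ denotes symmetrization.

Suppose that $K\in L^2(\RR^p)$ satisfies $K(-x)=\overline{K(x)}$ and is invariant under permutations of variables with equal labels. Let $J_\ell K$ be the symmetrization of $K(x)\prod_{a}\one_{\{j_a=k_a\}}$, viewed as a function on $(\RR\times\NN)^p$, and set $I_\ell(K)=I_p(J_\ell K)$. The function $J_\ell K$ is an average of $p!/\ell!$ functions of norm $\|K\|_{L^2}$ with disjoint supports. Different multi-indices of order $p$ also give disjoint supports. Hence
\begin{equation}\label{eq:iso}
 \E[I_\ell(K)^2]=\ell!\,\|K\|_{L^2}^2,
 \qquad
 \E[I_\ell(K)I_{\ell'}(K')]=0\quad\text{for }\ell\ne\ell'.
\end{equation}

\section{Assumptions and main results}\label{sec:main}

\subsection{Assumptions}

The first assumption is \cite[Assumption~3.1]{DRZ}. Our $f_j$ is denoted by $\widetilde f_j$ there.

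\begin{assumption}\label{ass:X}
The operators $\mathscr F_\omega$ have the diagonal form \eqref{eq:diag}, with
\[
 f_j(\omega)=\kappa_j|\omega|^{-\alpha_j}L_j(|\omega|),\qquad 0<|\omega|\le\pi .
\]
Here $0<\alpha_j\le\bar\alpha<1$ and $\kappa_j>0$, and the measurable functions $L_j$ satisfy $0\le L_j\le M<\infty$ and $L_j(0+)=1$. The constants $\bar\alpha$ and $M$ do not depend on $j$. Finally, $\kappa_*:=\sup\{\kappa_j:j\text{ is active}\}$ is finite.
\end{assumption}

We have chosen versions of $f_j$ and $L_j$ for which these relations hold everywhere, and we set $L_j=0$ on $(\pi,\infty)$. For $\ell\in\mathcal L$, define
\[
 \beta(\ell)=\sum_j\ell_j(1-\alpha_j),\qquad
 H(\ell)=1-\tfrac12\beta(\ell),\qquad
 \kappa^{\ell/2}=\prod_j\kappa_j^{\ell_j/2}.
\]

\begin{assumption}\label{ass:G}
The operator $D$ is given by $Dv_i=d_iv_i$, where $d_i\in(1/2,1)$ and
\[
 H(\ell)\le d_i\quad\text{for all }(i,\ell)\in\mathcal A,
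 \qquad\qquad
 \Sigma:=\sum_i\frac{\sigma_i^2}{2d_i-1}<\infty .
\]
\end{assumption}

\subsection{Main theorems}

\begin{theorem}[D\"uker, Ruiz-Medina and Zoubouloglou]\label{thm:main}
Let $G\in L^2(\HH_1,\gamma;\HH_2)$ be centered and nonzero, and let Assumptions~\ref{ass:X} and~\ref{ass:G} hold. Then the series \eqref{eq:Z} defining $Z_D(s)$ converges in $L^2(\Omega;\HH_2)$ for each $s\in[0,1]$, and the following hold as $n\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The finite-dimensional distributions of $S_n$ converge to those of $Z_D$.
\item If $d_*:=\inf\{d_i:\sigma_i>0\}>1/2$, then $\widetilde S_n$ converges in law in $C([0,1];\HH_2)$ to a continuous version of $Z_D$.
\end{enumerate}
\end{theorem}

The case of a common exponent is \cite[Corollary~3.1]{DRZ}.

\begin{corollary}\label{cor:common}
Let $G\in L^2(\HH_1,\gamma;\HH_2)$ be centered and nonzero, with Hermite rank $q=\min\{|\ell|:(i,\ell)\in\mathcal A\}$, and let Assumption~\ref{ass:X} hold. Let $\alpha\in(1-1/q,1)$ and $H=1-q(1-\alpha)/2$. Suppose that, for $(i,\ell)\in\mathcal A$, all labels of $\ell$ have memory parameter $\alpha$ if $|\ell|=q$, and that $H(\ell)<H$ if $|\ell|>q$. Then both conclusions of Theorem~\ref{thm:main} hold with the normalization $n^{-H}$, and the limit is the sum in \eqref{eq:Z} taken over the pairs $(i,\ell)\in\mathcal A$ with $|\ell|=q$.
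\end{corollary}

\subsection{Discussion on the assumptions}

\begin{remark}
In \cite[Assumption~3.2]{DRZ}, the number $d_i$ is the supremum of $H(\ell)$ over $(i,\ell)\in\mathcal A$, which is required to be attained and to exceed $1/2$; if $\sigma_i=0$, then $d_i=3/4$. The summability condition is the same as ours. That choice of $D$ satisfies Assumption~\ref{ass:G} and gives the same limit $Z_D$. Theorem~\ref{thm:main} therefore contains \cite[Theorem~3.1]{DRZ} in full. We allow any upper bound $d_i$, at the price that the $i$th coordinate of the limit vanishes when the bound is not attained.
\end{remark}

\section{Construction of the limit}\label{sec:limit}

\subsection{Spectral kernels}

Fix $(i,\ell)\in\mathcal A$, with $p=|\ell|$ and labels $k_1,\dots,k_p$. For $s\in[0,1]$, $n\in\NN$ and $x\in\RR^p$ with nonzero entries, define
\begin{align}
 K^n_{s,i,\ell}(x)
 &=n^{1-d_i}\int_0^se^{\ii\lceil nu\rceil\bar x/n}\,du\;
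   \prod_{a=1}^p\bigl(n^{-1}f_{k_a}(x_a/n)\bigr)^{1/2}
   \label{eq:Kn}\\
 &=n^{H(\ell)-d_i}\,\kappa^{\ell/2}\int_0^se^{\ii\lceil nu\rceil\bar x/n}\,du\;
   \prod_{a=1}^p|x_a|^{-\alpha_{k_a}/2}L_{k_a}(|x_a|/n)^{1/2},
   \label{eq:Kn2}
\end{align}
where the second line is Assumption~\ref{ass:X}. Since $|\lceil nu\rceil/n-u|\le1/n$, $L_j(0+)=1$ and $H(\ell)\le d_i$, these kernels converge at every such $x$ to
\begin{equation}\label{eq:Kinf}
 K^\infty_{s,i,\ell}(x)=\one_{\{H(\ell)=d_i\}}\,\kappa^{\ell/2}
 \int_0^se^{\ii u\bar x}\,du\;\prod_{a=1}^p|x_a|^{-\alpha_{k_a}/2}.
\end{equation}
All of them have the symmetries required for $I_\ell$, and they vanish for $s=0$.

\subsection{Definition of the limit}

The limiting process is
\begin{equation}\label{eq:Z}
 Z_D(s)=\sum_{(i,\ell)\in\mathcal A}c_{i,\ell}\,I_\ell(K^\infty_{s,i,\ell})\,v_i,
 \qquad s\in[0,1].
\end{equation}
Only pairs with $H(\ell)=d_i$ contribute, so this is the process of \cite[Section~4.2]{DRZ}. We show in Section~\ref{sec:proofs} that the kernels are square integrable and that the series converges.

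\subsection{A coupling of the partial sums}\label{sec:coupling}

For each $n$, define elements of $\mathfrak H$ and random variables in $\HH_1$ by
\[
 e^n_{j,t}(x,k)=e^{\ii tx/n}\bigl(n^{-1}f_j(x/n)\bigr)^{1/2}\one_{\{k=j\}},
 \qquad
 X^n_t=\sum_j\lambda_j^{1/2}I_1(e^n_{j,t})\,\phi_j .
\]
The substitution $x=n\omega$ gives $\langle e^n_{j,t},e^n_{k,t'}\rangle=\one_{\{j=k\}}\widehat f_j(t-t')$. So the series converges, and by \eqref{eq:cov} the sequence $\{X^n_t\}_{t\in\ZZ}$ has the law of $\{X_t\}_{t\in\ZZ}$. From now on we build $S_n$ and $\widetilde S_n$ from $\{X^n_t\}$, which does not change their laws.

For fixed $n$ and $t$, the $e^n_{j,t}$ are orthonormal, and \eqref{eq:ito} gives
\[
 H_\ell[X^n_t]=I_\ell\Bigl(e^{\ii t\bar x/n}\prod_{a=1}^p\bigl(n^{-1}f_{k_a}(x_a/n)\bigr)^{1/2}\Bigr).
\]
The integral in \eqref{eq:sums} is a finite linear combination of the $G[X^n_t]$, and $n^{-D}$ is bounded. Inserting \eqref{eq:hermite}, we obtain in $L^2(\Omega;\HH_2)$
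\begin{equation}\label{eq:Sn}
 \widetilde S_n(s)=\sum_{(i,\ell)\in\mathcal A}c_{i,\ell}\,I_\ell(K^n_{s,i,\ell})\,v_i .
\end{equation}
Thus $\widetilde S_n$ and $Z_D$ are the same series, with the kernels $K^n$ and $K^\infty$ respectively.

\section{Proofs of the limit results}\label{sec:proofs}

In the first two subsections we fix $(i,\ell)\in\mathcal A$, and write $p=|\ell|$, $d=d_i$ and $K^n_s=K^n_{s,i,\ell}$.

\subsection{The weighted estimate}

\begin{lemma}\label{lem:key}
There is a constant $C$, depending only on $M$, $\kappa_*$ and $\bar\alpha$, such that
\begin{equation}\label{eq:key}
 \int_{\RR^p}|x_b|^\delta\,|K^n_{s'}(x)-K^n_s(x)|^2\,dx
 \le\frac{C\,(s'-s)^{2d-\delta}}{2d-1-\delta}
\end{equation}
for all $n\in\NN\cup\{\infty\}$, $0\le s\le s'\le1$, $1\le b\le p$ and $0\le\delta<2d-1$.
\end{lemma}

\begin{proof}
By Fatou's lemma it is enough to treat finite $n$. Put $\theta=2-2d+\delta\in(0,1)$ and $J=[ns,ns']$. By \eqref{eq:Kn} and the substitution $x=n\omega$, the left side of \eqref{eq:key} equals $n^{\theta-2}V$, where
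\[
 V=\int_{\RR^p}\Bigl|\int_Je^{\ii\lceil u\rceil\bar\omega}\,du\Bigr|^2\,
 |\omega_b|^\delta\prod_{a=1}^pf_{k_a}(\omega_a)\,d\omega .
\]

Let $\varepsilon=1-\bar\alpha$ and $r=\lceil1/\varepsilon\rceil$. Choose a set $T\subseteq\{1,\dots,p\}$ that contains $b$ and has $\min\{p,r\}$ elements, and put $\eta_a=1-\alpha_{k_a}+\delta\one_{\{a=b\}}\in[\varepsilon,2]$. Then
\begin{equation}\label{eq:eta}
 \sum_{a\in T}\eta_a\ge\theta .
\end{equation}
Indeed, if $p\le r$, the sum is $\beta(\ell)+\delta$, and $\beta(\ell)\ge2-2d$. If $p>r$, the sum is at least $r\varepsilon\ge1$.

Let $g_\eta(y)=|y|^{\eta-1}e^{-|y|}$ for $y\in\RR$. The Fourier transform of the gamma density, together with the bound $\Gamma(\eta)\le1/\varepsilon$ on $[\varepsilon,2]$, gives
\begin{equation}\label{eq:gamma}
 |\widehat g_\eta(h)|=\bigl|2\Gamma(\eta)\operatorname{Re}\,(1-\ii h)^{-\eta}\bigr|
 \le\frac2\varepsilon\,(1+h^2)^{-\eta/2},\qquad \eta\in[\varepsilon,2].
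\end{equation}
In the integrand of $V$, the density $f_{k_a}(\omega_a)$, multiplied by the weight when $a=b$, is at most $A\,g_{\eta_a}(\omega_a)$ with $A=e^\pi M\kappa_*$. The integrand is nonnegative, so we may insert this majorant for every $a\in T$. We then expand the square and apply Fubini's theorem. Writing $h=\lceil u\rceil-\lceil v\rceil$ and $B=\max\{1,2A/\varepsilon\}^r$, we get
\[
 V\le\int_J\int_J\prod_{a\in T}A\,|\widehat g_{\eta_a}(h)|\prod_{a\notin T}|\widehat f_{k_a}(h)|\,du\,dv
 \le B\int_J\int_J(1+h^2)^{-\theta/2}\,du\,dv,
\]
where the last step uses \eqref{eq:gamma}, \eqref{eq:eta} and $|\widehat f_j|\le1$. Finally, $|u-v|\le1+|h|\le\sqrt{2(1+h^2)}$, and so
\[
 V\le\sqrt2\,B\int_J\int_J|u-v|^{-\theta}\,du\,dv
 =\frac{2\sqrt2\,B\,|J|^{2-\theta}}{(1-\theta)(2-\theta)}.
\]
Since $|J|=n(s'-s)$, this is \eqref{eq:key} with $C=3B$.
\end{proof}

\subsection{Kernel convergence}

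\begin{proposition}\label{prop:kernel}
For every $s\in[0,1]$, we have $K^n_s\to K^\infty_s$ in $L^2(\RR^p)$.
\end{proposition}

\begin{proof}
Take $\delta=d-1/2$ and $R>0$. Outside the cube $[-R,R]^p$ we have $1\le R^{-\delta}\sum_b|x_b|^\delta$. Lemma~\ref{lem:key}, applied to the time interval $[0,s]$, thus gives
\[
 \int_{\RR^p\setminus[-R,R]^p}|K^n_s-K^\infty_s|^2\,dx\le\frac{4pC}{\delta}\,R^{-\delta}
 \qquad\text{for all }n.
\]
On the cube, \eqref{eq:Kn2} bounds $|K^n_s(x)|^2$ by the integrable function $(M\kappa_*)^p\prod_a|x_a|^{-\alpha_{k_a}}$, and $K^n_s\to K^\infty_s$ almost everywhere. So the integral over the cube tends to zero by dominated convergence. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We use the coupling of Section~\ref{sec:coupling} and prove both statements in mean square.

\medskip\noindent\textit{Convergence of finite-dimensional distributions.}
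Lemma~\ref{lem:key} with $\delta=0$ gives $\|K^n_{s,i,\ell}\|_{L^2}^2\le C/(2d_i-1)$ for all $n\le\infty$. Moreover,
\[
 \sum_{(i,\ell)\in\mathcal A}\frac{\ell!\,c_{i,\ell}^2}{2d_i-1}=\Sigma<\infty .
\]
By \eqref{eq:iso}, the series \eqref{eq:Z} is orthogonal and converges in $L^2(\Omega;\HH_2)$. Subtracting it from \eqref{eq:Sn}, we find
\begin{equation}\label{eq:L2}
 \E\|\widetilde S_n(s)-Z_D(s)\|_{\HH_2}^2
 =\sum_{(i,\ell)\in\mathcal A}\ell!\,c_{i,\ell}^2\,
 \|K^n_{s,i,\ell}-K^\infty_{s,i,\ell}\|_{L^2}^2\longrightarrow0 .
\end{equation}
The limit holds by dominated convergence: each term tends to zero by Proposition~\ref{prop:kernel} and is at most $4C\,\ell!\,c_{i,\ell}^2/(2d_i-1)$. Since $\|n^{-D}\|\le n^{-1/2}$, we also have
\[
 \E\|S_n(s)-\widetilde S_n(s)\|_{\HH_2}^2\le n^{-1}\E\|G[X_0]\|_{\HH_2}^2 .
\]
Hence $S_n(s)\to Z_D(s)$ in $L^2(\Omega;\HH_2)$ for every $s$, which implies (i).

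\medskip\noindent\textit{Uniform convergence.}
By \eqref{eq:Sn}, \eqref{eq:iso} and Lemma~\ref{lem:key} with $\delta=0$,
\begin{equation}\label{eq:incr}
 \E\|\widetilde S_n(s')-\widetilde S_n(s)\|_{\HH_2}^2
 \le C\sum_i\frac{\sigma_i^2\,|s'-s|^{2d_i}}{2d_i-1}
 \le C\Sigma\,|s'-s|^{2d_*}.
\end{equation}
Let $Y$ be a continuous process in $\HH_2$ with $Y(0)=0$, and put $\Delta_{k,j}Y=Y(j2^{-k})-Y((j-1)2^{-k})$. For dyadic $s$, the binary expansion of $s$ splits $[0,s]$ into dyadic intervals, at most one of each length. By continuity, $\|Y\|_\infty:=\sup_s\|Y(s)\|_{\HH_2}\le\sum_{k\ge0}\max_{1\le j\le2^k}\|\Delta_{k,j}Y\|_{\HH_2}$. Minkowski's inequality then yields
\begin{equation}\label{eq:chain}
 \bigl(\E\|Y\|_\infty^2\bigr)^{1/2}
 \le\sum_{k\ge0}\Bigl(\sum_{j=1}^{2^k}\E\|\Delta_{k,j}Y\|_{\HH_2}^2\Bigr)^{1/2}.
\end{equation}
Take $Y=\widetilde S_n-\widetilde S_m$. The $k$th term on the right tends to zero as $m,n\to\infty$ by \eqref{eq:L2}, and it is at most $2(C\Sigma)^{1/2}\,2^{-k(d_*-1/2)}$ by \eqref{eq:incr}. If $d_*>1/2$, dominated convergence shows that $\{\widetilde S_n\}$ is a Cauchy sequence in the Banach space $L^2(\Omega;C([0,1];\HH_2))$. By \eqref{eq:L2}, its limit is a continuous version of $Z_D$. This proves (ii).
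\end{proof}

\subsection{Proof of Corollary~\ref{cor:common}}

\begin{proof}
Take $d_i=H\in(1/2,1)$ for all $i$. For $(i,\ell)\in\mathcal A$ we have $H(\ell)\le H$, with equality exactly when $|\ell|=q$. Also $\Sigma=\E\|G[X_0]\|_{\HH_2}^2/(2H-1)<\infty$ and $d_*=H$. So Theorem~\ref{thm:main} applies.
\end{proof}

\section{An additional result and its proof}\label{sec:additional}

Applying \eqref{eq:chain} to one coordinate at a time allows the exponents $d_i$ to approach $1/2$. Under Assumption~\ref{ass:G}, the condition below holds whenever $d_*>1/2$.

\begin{proposition}
In Theorem~\ref{thm:main}\textup{(ii)}, the condition $d_*>1/2$ can be replaced by
\[
 \sum_i\frac{\sigma_i^2}{(2d_i-1)^3}<\infty .
\]
\end{proposition}

\begin{proof}
Let $U_{n,i}=\langle\widetilde S_n,v_i\rangle_{\HH_2}v_i$, which is the interpolated sum associated with the map $\langle G,v_i\rangle_{\HH_2}v_i$. For fixed $i$, the proof of Theorem~\ref{thm:main} applied to this map shows that $\E\|U_{n,i}-U_{m,i}\|_\infty^2\to0$ as $m,n\to\infty$. For the same map, \eqref{eq:incr} and \eqref{eq:chain} give
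\[
 \E\|U_{n,i}\|_\infty^2
 \le\frac{C\sigma_i^2}{2d_i-1}\Bigl(\sum_{k\ge0}2^{-k(d_i-1/2)}\Bigr)^2
 \le\frac{16\,C\sigma_i^2}{(2d_i-1)^3},
\]
where we used $1-2^{-y}\ge y/2$ for $y\in[0,1]$. By dominated convergence,
\[
 \E\|\widetilde S_n-\widetilde S_m\|_\infty^2\le\sum_i\E\|U_{n,i}-U_{m,i}\|_\infty^2\longrightarrow0,
\]
and \eqref{eq:L2} identifies the limit as before.
\end{proof}

\end{document}
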